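\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[numbers]{natbib}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}
\newtheorem{ex}{Example}
\newtheorem{claim}{Claim}

\newcommand{\ma}{\mathcal A}
\newcommand{\ml}{\mathcal L}
\newcommand{\calU}{\mathcal U}
\newcommand{\calT}{\mathcal T}
\newcommand{\sgroup}{\mathcal S_{\ma}}
\newcommand{\bE}{\mathbf E}
\newcommand{\bS}{\mathbf S}
\newcommand{\sol}{\mathcal H}
\newcommand{\rsol}{\mathcal H_{\le 0}}
\newcommand{\conv}{\mathrm{CH}}
\newcommand{\hist}{\mathrm{Hist}}
\newcommand{\perm}{\mathrm{Perm}}
\newcommand{\rank}{\mathrm{Rank}}
\newcommand{\sano}{\mathrm S_{\mathrm{ano}}}
\newcommand{\sneu}{\mathrm S_{\mathrm{neu}}}
\newcommand{\ncc}{\mathrm S_{\mathrm{NCC}}}
\newcommand{\rano}{r_{\mathrm{ano}}}
\newcommand{\rneu}{r_{\mathrm{neu}}}
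\newcommand{\expect}{\mathbb E}
\newcommand{\X}{\vec X_{\vec\pi}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }

\title{A Short Proof of the Smoothed Possibility of Social Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the dichotomy theorems of \citet{Xia20} on the smoothed likelihood of Condorcet's paradox and of the ANR impossibility, and of the main technical lemma on which both rest. The assumptions, exponents, and matching lower bounds are all retained. For the upper bound, we split a fair coin off each agent's distribution. For the lower bound, we let the adversary randomize. Both bounds then reduce to one estimate for i.i.d.\ votes, which follows by comparing neighboring multinomial probabilities. The only probabilistic theorem that we quote is Hoeffding's inequality.
\end{abstract}

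\section{Introduction}

A single bad profile is enough to establish a paradox or an impossibility theorem in social choice. The three votes $a\succ b\succ c$, $b\succ c\succ a$, and $c\succ a\succ b$ make the majority relation cyclic, which is {\em Condorcet's paradox}. The same votes exhibit the {\em ANR impossibility}~\cite{Moulin83}. Rotating the names of the alternatives merely reorders the votes, so a rule that is anonymous and neutral cannot select a single winner.

Such examples do not tell us how often the trouble arises. To answer this question, \citet{Xia20} brought smoothed analysis~\cite{ST04} to social choice. An adversary assigns each of $n$ agents a distribution from a set $\Pi$, and the agents then vote independently. Xia determined the asymptotic likelihood of both phenomena in this model.

Both results come from one lemma, which estimates the probability that the histogram of the votes satisfies a system of linear constraints. In the interesting case this probability has order $n^{-\rho/2}$, where $\rho$ is the rank of the equations. The exponent is easy to guess, since each independent equation should cost a factor of $\sqrt n$. Yet the published proof is long. It uses two auxiliary Bayesian networks, the Berry--Esseen theorem, Stirling's formula, and a sensitivity theorem from integer programming. We therefore ask:

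\begin{center}
{\bf Do the tight smoothed bounds have a short elementary proof?}
\end{center}

\head{Our Contributions.} We prove the lemma (Lemma~\ref{lem:main}) without any of these tools, and we deduce the two theorems in their original generality. The number $m$ of alternatives is fixed throughout.

\medskip
\noindent{\sc Theorem~\ref{thm:condorcet}} {\bf (Smoothed Condorcet's paradox, informal).} {\em Depending on $\Pi$, either majority cycles are exponentially rare, or the adversary can produce one with constant probability.}

\medskip
\noindent{\sc Theorem~\ref{thm:anr}} {\bf (Smoothed ANR (im)possibility, informal).} {\em Depending on $\Pi$, the best resolute rules violate anonymity or neutrality with exponentially or polynomially small probability. In the polynomial case the optimal exponent is determined by the symmetries of the mixtures of distributions in $\Pi$.}

\medskip
The statements are Xia's. Our contribution is the proof of the two polynomial bounds in the lemma, which account for nearly all of the original difficulty. The exponential bounds and the passage from voting to linear constraints follow the ideas of~\cite{Xia20}; we prove them in full as well.

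\head{Proof Techniques.} The obstacle is that different agents have different distributions. We remove it at the start of each bound by viewing a distribution as a mixture. For the upper bound, all distributions in $\Pi$ contain the same $\rho$ fair coins as components. Once everything else is revealed, the equations prescribe the number of heads for each of the $\rho$ kinds of coin. For the lower bound, an adversary who picks distributions at random makes the votes i.i.d., and some deterministic choice does at least as well. It then remains to count integer points in one parallelepiped. Table~\ref{tab:compare} compares the two proofs.

\begin{table}[ht]
\centering\small
\caption{The polynomial bounds in Lemma~\ref{lem:main}.\label{tab:compare}}
\medskip
\begin{tabular}{p{.19\textwidth}p{.44\textwidth}p{.27\textwidth}}
\toprule
Task & Proof in~\cite{Xia20} & This paper\\
\midrule
Upper bound & Two conditioning constructions, induction on the number of outcomes, Berry--Esseen & One conditioning, which leaves only fair coins\\ \addlinespace
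Choosing the distributions & Groups of agents of rounded sizes; a count of tuples of group histograms & Averaging\\ \addlinespace
Finding integer solutions & The theorem of \citet{Cook86}; divisibility conditions & Coordinates in a basis of integer vectors\\ \addlinespace
Probability of one histogram & Stirling's formula, KL divergence & Ratio of neighboring terms\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related Work and Discussions}

\noindent{\bf Smoothed social choice.} \citet{Xia21} extended the lemma to general polyhedra, to every $n$, and to an adversary who minimizes the probability, using further polyhedral theory. Our lower bound holds for every feasible $n$, a strengthening that is due to that paper. \citet{FHP23} gave different arguments for Condorcet's paradox and the ANR impossibility in a somewhat narrower model, with explicit dependence on the noise. To our knowledge, their arguments do not yield the tight exponent of Theorem~\ref{thm:anr}.

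\head{Anti-concentration.} Upper bounds of order $n^{-\rho/2}$ under a rank condition go back to \citet{Halasz77}; see also~\cite{FJZ18}. Recently, \citet[Appendix~A]{BHK26} bounded the point probabilities of a Poisson multinomial variable by exposing its coordinates one at a time and applying an inequality of \citet{BCV16} for coins of unequal bias. Their bound can replace one ingredient of the original upper bound. We need neither a pointwise bound for non-identical votes nor an inequality for unequal coins.

\head{Sources of the techniques.} The devices that we combine are classical. Extracting a fair coin from a random variable is the {\em Bernoulli part} method, initiated by Kolmogorov and developed by McDonald; see~\cite{DM95,GW14}. Comparing neighboring binomial terms is a textbook route to the de~Moivre--Laplace theorem~\cite[Chapter~VII]{Feller68}. The averaging step is the familiar fact that a worst-case risk is at least any Bayes risk. The group-theoretic description of ANR violations is taken from~\cite{Xia20}, which credits similar ideas to \citet{DG15}; it is developed further in~\cite{Xia22}.

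\section{Preliminaries}

\noindent{\bf Basic Setting.} The alternatives form the set $\ma=[m]=\{1,\ldots,m\}$, where $m\ge3$, and $\ml(\ma)$ is the set of their $m!$ rankings. A {\em profile} is a vector $P\in\ml(\ma)^n$. Its {\em histogram} $\hist(P)$ records how often each ranking occurs. A (resolute) {\em voting rule} $r$ assigns one alternative to every profile. The group $\sgroup$ of permutations of $\ma$ acts on rankings and profiles by renaming alternatives. It acts on vectors $\vec x$ indexed by rankings by $(\sigma\vec x)_{\sigma R}=x_R$, so that $\hist(\sigma P)=\sigma\hist(P)$.

\head{Majority Cycles.} For a histogram or distribution $\vec x$, the {\em margin} of $a$ over $b$ is
\[
w_{\vec x}(a,b)=\sum_{R:\,a\succ_R b}x_R-\sum_{R:\,b\succ_R a}x_R .
\]
A sequence of $k\ge3$ distinct alternatives $a_1,\ldots,a_k$ is a {\em Condorcet cycle} if $w_{\vec x}(a_i,a_{i+1})>0$ for all $i\le k$, where $a_{k+1}=a_1$. It is a {\em weak Condorcet cycle} if these margins are all nonnegative, that is, if it becomes a cycle of the majority graph when ties are suitably oriented.

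\head{Axiomatic Properties.} We use three $\{0,1\}$-valued indicators.
\begin{itemize}
\item $\ncc(P)=1$ when $\hist(P)$ has no Condorcet cycle.
\item $\sano(r,P)=1$ when $r(P')=r(P)$ for every $P'$ with $\hist(P')=\hist(P)$.
\item $\sneu(r,P)=1$ when $r(\sigma P)=\sigma(r(P))$ for every $\sigma\in\sgroup$.
\end{itemize}
The rule $r$ is {\em anonymous} if $\sano(r,P)=1$ for all $P$, and {\em neutral} if $\sneu(r,P)=1$ for all $P$.

\head{Single-Agent Preference Models.} A preference model enters the results only through its nonempty set $\Pi$ of distributions over $\ml(\ma)$. More generally, we allow distributions over any finite set $[q]$, regarded as vectors in $\mathbb R^q$. We call $\Pi$ {\em closed} if it is closed in $\mathbb R^q$, and {\em strictly positive} if all coordinates of all its members are at least some $\epsilon>0$. Its convex hull is $\conv(\Pi)$.

\head{Asymptotic Notation.} Implied constants may depend on $q$, on $\Pi$, and on the linear constraints, but not on $n$ or on the adversary's choice. We write $\exp(-\Omega(n))$ for a quantity at most $c_1e^{-c_2n}$, and $\exp(-O(n))$ for one at least $e^{-c_3n}$, with positive constants $c_i$.

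\section{Smoothed Analysis Framework and the Main Technical Lemma}

The adversary picks $\vec\pi=(\pi_1,\ldots,\pi_n)\in\Pi^n$, and agent $j$ independently draws a vote from $\pi_j$. We write $P\sim\vec\pi$ for the resulting profile. Its histogram $\X$ is called a {\em Poisson multinomial variable}. The events of interest have the following form.

\begin{dfn}[\bf Linear constraints]\label{dfn:cons}
Let $\bE$ and $\bS$ be integer matrices with $q$ columns in which every row sums to zero.\footnote{In~\cite{Xia20}, the row-sum condition appears in the discussion before the lemma and is used in its proof. We need it only for tightness in the exponential case, which can fail without it; see the end of Appendix~\ref{app:lemma}.} Either matrix may have no rows. Put
\[
\sol=\{\vec x\in\mathbb R^q:\bE\vec x=\vec0,\ \bS\vec x<\vec0\},\qquad
\rsol=\{\vec x\in\mathbb R^q:\bE\vec x=\vec0,\ \bS\vec x\le\vec0\},
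\]
with inequalities read coordinatewise. An integer $n\ge1$ is {\em feasible} if $\sol$ contains the histogram of some $n$ votes.
\end{dfn}

\begin{ex}\label{ex:rotation}
For $m=3$, a histogram is invariant under the rotation $1\to2\to3\to1$ exactly when
\[
x_{123}=x_{231}=x_{312}\quad\text{and}\quad x_{132}=x_{213}=x_{321}.
\]
Here $\bE$ has rank $4$, there are no inequalities, and the feasible $n$ are the multiples of $3$.
\end{ex}

\begin{lem}[\bf Main technical lemma~\cite{Xia20}]\label{lem:main}
Suppose that $\Pi$ is a closed, strictly positive set of distributions over $[q]$, and put $\rho=\rank(\bE)$.

\head{Upper bound.} Uniformly over $n\ge1$ and $\vec\pi\in\Pi^n$,
\[
\Pr(\X\in\sol)=
\begin{cases}
0&\text{if }\sol=\emptyset,\\
\exp(-\Omega(n))&\text{if }\sol\ne\emptyset\text{ and }\rsol\cap\conv(\Pi)=\emptyset,\\
O(n^{-\rho/2})&\text{if }\sol\ne\emptyset\text{ and }\rsol\cap\conv(\Pi)\ne\emptyset.
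\end{cases}
\]

\head{Tightness.} If $\sol\ne\emptyset$, then all positive multiples of some integer $C\ge1$ are feasible. In particular, $[n',Cn']$ contains a feasible $n$ for every integer $n'\ge1$. For every feasible $n$, some $\vec\pi\in\Pi^n$ achieves
\[
\Pr(\X\in\sol)=
\begin{cases}
\exp(-O(n))&\text{if }\rsol\cap\conv(\Pi)=\emptyset,\\
\Omega(n^{-\rho/2})&\text{if }\rsol\cap\conv(\Pi)\ne\emptyset.
\end{cases}
\]
\end{lem}

For instance, if $\conv(\Pi)$ contains the uniform distribution and $3\mid n$, then the largest probability that the adversary can give to the event of Example~\ref{ex:rotation} is $\Theta(n^{-2})$.

The exponent arises differently in the two directions. In the upper bound, $\rho$ independent binomial variables must each hit one value, at a cost of $O(n^{-1/2})$ apiece. In the lower bound, $\sol$ contains at least $n^{(q-1-\rho)/2}$ histograms near the mean, each of probability $\Omega(n^{-(q-1)/2})$. Appendix~\ref{app:lemma} gives the complete proof.

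\section{Smoothed Condorcet's Paradox and ANR (Im)possibility}

We begin with majority cycles, which involve only inequalities.

\begin{thm}[\bf Smoothed likelihood of Condorcet's paradox~\cite{Xia20}]\label{thm:condorcet}
Suppose that $\Pi$ is a closed, strictly positive set of distributions over $\ml(\ma)$.

\head{Smoothed avoidance.} If no member of $\conv(\Pi)$ has a weak Condorcet cycle, then for all $n$,
\[
\inf\nolimits_{\vec\pi\in\Pi^n}\expect_{P\sim\vec\pi}\,\ncc(P)=1-\exp(-\Omega(n)).
\]

\head{Smoothed paradox.} Otherwise, for infinitely many $n$,
\[
\inf\nolimits_{\vec\pi\in\Pi^n}\expect_{P\sim\vec\pi}\,\ncc(P)=1-\Omega(1).
\]
\end{thm}

No intermediate rate occurs because each potential cycle is described by a system with $\rho=0$. The proof is in Appendix~\ref{app:condorcet}.

The ANR impossibility, in contrast, involves only equations. They express the invariance of a histogram under a group of the following kind.

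\begin{dfn}
A subgroup $U$ of $\sgroup$ {\em covers} $\ma$ if no alternative is fixed by every element of $U$. The collection of these subgroups is $\calU_m$. The subcollection $\calU_m^\Pi$ consists of those $U$ for which some $\pi\in\conv(\Pi)$ satisfies $\sigma\pi=\pi$ for all $\sigma\in U$.
\end{dfn}

\begin{thm}[\bf Smoothed ANR (im)possibility~\cite{Xia20}]\label{thm:anr}
Suppose that $\Pi$ is a closed, strictly positive set of distributions over $\ml(\ma)$. If $\calU_m^\Pi\neq\emptyset$, write $l_{\min}$ for the smallest order of a group in $\calU_m^\Pi$, and put $l_\Pi=(1-1/l_{\min})\,m!$.

\head{Smoothed possibility.} Some anonymous rule $\rano$ and some neutral rule $\rneu$ satisfy, for $r\in\{\rano,\rneu\}$ and uniformly over $n$ and $\vec\pi\in\Pi^n$,
\[
\Pr\nolimits_{P\sim\vec\pi}\bigl(\sano(r,P)+\sneu(r,P)<2\bigr)=
\begin{cases}
O(n^{-l_\Pi/2})&\text{if }\calU_m^\Pi\ne\emptyset,\\
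\exp(-\Omega(n))&\text{otherwise.}
\end{cases}
\]

\head{Smoothed impossibility.} Every voting rule $r$ satisfies, for infinitely many $n$,
\[
\sup_{\vec\pi\in\Pi^n}\Pr\nolimits_{P\sim\vec\pi}\bigl(\sano(r,P)+\sneu(r,P)<2\bigr)=
\begin{cases}
\Omega(n^{-l_\Pi/2})&\text{if }\calU_m^\Pi\ne\emptyset,\\
\exp(-O(n))&\text{otherwise.}
\end{cases}
\]
\end{thm}

The proof, in Appendix~\ref{app:anr}, has three steps. First, every rule violates one of the two axioms when the histogram is invariant under a covering group. Second, suitable rules have no other violations. Third, invariance under $U$ is a system of rank $(1-1/|U|)\,m!$, to which Lemma~\ref{lem:main} applies.

The other likelihood bounds in~\cite{Xia20}, including those on tie-breaking and on Condorcet winners, use probability only through Lemma~\ref{lem:main}. They therefore inherit the shorter proof.

\section{Future Work}

Our averaging step serves an adversary who maximizes the probability of an event. It gives no lower bound for the minimizing adversary of~\cite{Xia21}, and an equally short treatment of that case would be useful. We have also kept $m$ and $\Pi$ fixed. A further question is how fast $m$ may grow, or $\epsilon$ shrink, before the rates change.

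\appendix

\section{Appendix: Proof of Lemma~\ref{lem:main}}\label{app:lemma}

Let $\vec e_1,\ldots,\vec e_q$ be the standard basis and $\|\cdot\|$ the maximum norm. Hoeffding's inequality~\cite{Hoeffding63} states that a sum $Z$ of $n$ independent $[0,1]$-valued variables satisfies $\Pr(|Z-\expect Z|\ge t)\le2e^{-2t^2/n}$ for all $t>0$. Applying it to each coordinate gives
\begin{equation}\label{eq:hoeffding}
\Pr\bigl(\|\X-\expect\X\|\ge t\bigr)\le 2q\,e^{-2t^2/n}.
\end{equation}
Both polynomial bounds will follow from the next estimate.

\begin{claim}[\bf The multinomial distribution is flat near its mean]\label{claim:flat}
Fix a strictly positive distribution $\pi$ over $[q]$ and a constant $K\ge q$. Let $f_n(\vec x)$ be the probability that $n$ i.i.d.\ votes drawn from $\pi$ have histogram $\vec x$, and let
\[
W_n=\{\vec x\in\mathbb Z^q:\ \vec1\cdot\vec x=n\ \text{ and }\ |x_i-n\pi(i)|\le K\sqrt n\text{ for all }i<q\}.
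\]
For all sufficiently large $n$, we have $f_n(\vec x)=\Theta(n^{-(q-1)/2})$ uniformly over $\vec x\in W_n$.
\end{claim}

\begin{proof}
The first $q-1$ coordinates identify $W_n$ with a box of $\Theta(n^{(q-1)/2})$ integer points. By~\eqref{eq:hoeffding}, its total probability is at least $1-2qe^{-2K^2}\ge\frac12$, and it is at most $1$. So it suffices to show that any two values of $f_n$ on $W_n$ are within a constant factor of each other.

On $W_n$ we have $x_i=n\pi(i)+O(\sqrt n)$ for every $i$, including $i=q$, so all coordinates are positive for large $n$. The formula $f_n(\vec x)=n!\prod_i\pi(i)^{x_i}/x_i!$ then gives, for $i<q$,
\[
\frac{f_n(\vec x+\vec e_i-\vec e_q)}{f_n(\vec x)}=\frac{x_q/\pi(q)}{(x_i+1)/\pi(i)}=1+O(n^{-1/2}).
\]
Any two points of $W_n$ are joined within $W_n$ by $O(\sqrt n)$ steps of the form $\pm(\vec e_i-\vec e_q)$. The ratio of their probabilities is therefore at most $(1+O(n^{-1/2}))^{O(\sqrt n)}=O(1)$.
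\end{proof}

Since the largest binomial coefficient is the middle one, the case $\pi=(\frac12,\frac12)$ gives the familiar bound for $N\ge1$ fair coins:
\begin{equation}\label{eq:coin}
\max_k\ \binom Nk2^{-N}=O(N^{-1/2}).
\end{equation}

The lemma is trivial when $\sol=\emptyset$, so assume $\sol\neq\emptyset$.

\head{Feasible numbers of agents.} Adding a large multiple of $\vec1$ to a point of $\sol$ gives a point of $\sol$ with positive coordinates. Because $\bE$ is an integer matrix, rational vectors are dense in $\ker\bE$, so we may take this point to be rational. Clearing denominators gives a histogram in $\sol$, say of $C$ votes. All its positive multiples lie in $\sol$ too.

\head{The exponential case.} Suppose $\rsol\cap\conv(\Pi)=\emptyset$. The first set is closed and the second is compact, so they are at some distance $\gamma>0$. We have $\expect\X/n\in\conv(\Pi)$, whereas $\X\in\sol$ implies $\X/n\in\rsol$. Hence~\eqref{eq:hoeffding} gives $\Pr(\X\in\sol)\le2qe^{-2\gamma^2n}$.

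For tightness, every sequence of $n$ votes has probability at least $\epsilon^n$. Thus, whether or not $\rsol$ meets $\conv(\Pi)$,
\begin{equation}\label{eq:trivial}
\Pr(\X\in\sol)\ge\epsilon^n\qquad\text{for all feasible $n$ and all }\vec\pi\in\Pi^n.
\end{equation}

From now on, fix $\pi\in\rsol\cap\conv(\Pi)$. This distribution is strictly positive.

\head{The polynomial upper bound.} The vectors $\vec e_i-\vec e_q$ for $i<q$, together with $\pi$, span $\mathbb R^q$, and $\bE\pi=\vec0$. So there is a set $I\subseteq[q-1]$ of size $\rho$ for which the vectors $\bE(\vec e_i-\vec e_q)$, $i\in I$, are linearly independent. Put $\delta=\epsilon/q$. Since $\rho\delta<\epsilon$, the distribution of each agent $j$ can be written as a mixture
\[
\pi_j=\sum_{i\in I}\delta\cdot\frac{\vec e_i+\vec e_q}{2}+(1-\rho\delta)\,\pi_j'
\]
for some distribution $\pi_j'$.

Generate the votes in two rounds. In the first, each agent independently picks a component of this mixture according to its weight, and those who pick the last component draw their votes from it. In the second, each of the $N_i$ agents who picked component $i\in I$ tosses a fair coin to choose between $i$ and $q$. Conditional on the first round,
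\[
\X=\vec y+\sum_{i\in I}B_i\,(\vec e_i-\vec e_q),
\]
where $\vec y$ is the fixed histogram that results if all coins choose $q$, and the $B_i\sim\mathrm{Bin}(N_i,\frac12)$ are independent.

By linear independence, at most one value of $(B_i)_{i\in I}$ gives $\bE\X=\vec0$. If all $N_i\ge\delta n/2$, this value has conditional probability $O(n^{-\rho/2})$ by~\eqref{eq:coin}. Each $N_i$ is distributed as $\mathrm{Bin}(n,\delta)$, so Hoeffding's inequality gives $\Pr(N_i<\delta n/2)\le2e^{-\delta^2n/2}$. Therefore
\[
\Pr(\X\in\sol)\le\Pr(\bE\X=\vec0)\le O(n^{-\rho/2})+2\rho\,e^{-\delta^2n/2}=O(n^{-\rho/2}).
\]

\head{The polynomial lower bound.} Let $n$ be feasible. By~\eqref{eq:trivial}, we may assume that $n$ is large. Write $\pi$ as a convex combination of members of $\Pi$, and give each agent one of these members, independently at random according to the weights. The votes are then i.i.d.\ from $\pi$. By averaging, some fixed $\vec\pi\in\Pi^n$ satisfies
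\begin{equation}\label{eq:average}
\Pr(\X\in\sol)\ge\sum_{\vec x\in\sol\cap\mathbb Z^q}f_n(\vec x).
\end{equation}

It remains to find many points in $\sol\cap W_n$. The space $V=\{\vec v:\bE\vec v=\vec0,\ \vec1\cdot\vec v=0\}$ has dimension $d=q-\rho-1$, because $\pi\in\ker\bE\setminus V$. It is defined by integer equations, so it has a basis $\vec v_1,\ldots,\vec v_d$ of integer vectors. By scaling up any point of $\sol$, choose $\vec h$, independent of $n$, such that $\vec h+\sum_it_i\vec v_i\in\sol$ for all $\vec t\in[-1,1]^d$. Put $s=\vec1\cdot\vec h$ and consider the parallelepiped of points
\[
\vec x(\vec t\,)=(n-s\sqrt n)\,\pi+\sqrt n\,\Bigl(\vec h+\sum_{i=1}^dt_i\vec v_i\Bigr),\qquad\vec t\in[-1,1]^d.
\]
For $n\ge s^2$, the first summand lies in $\rsol$ and the second in $\sol$, so $\vec x(\vec t\,)\in\sol$. Moreover, $\vec1\cdot\vec x(\vec t\,)=n$ and $\|\vec x(\vec t\,)-n\pi\|\le K\sqrt n$, where $K=q+\|\vec h-s\pi\|+\sum_i\|\vec v_i\|$. Thus every integer point of the parallelepiped belongs to $\sol\cap W_n$.

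By feasibility, $\sol$ contains a histogram $\vec z$ of $n$ votes. Then $\vec x(\vec0)-\vec z\in V$, so for some real numbers $a_1,\ldots,a_d$,
\[
\vec x(\vec t\,)=\vec z+\sum_{i=1}^d\bigl(a_i+t_i\sqrt n\bigr)\,\vec v_i .
\]
Each coefficient ranges over an interval of length $2\sqrt n$, which contains at least $\sqrt n$ integers. Distinct choices of integer coefficients give distinct integer points, so $|\sol\cap W_n|\ge n^{d/2}$. By Claim~\ref{claim:flat}, the right side of~\eqref{eq:average} is at least
\[
n^{(q-\rho-1)/2}\cdot\Omega(n^{-(q-1)/2})=\Omega(n^{-\rho/2}).
\]
This completes the proof of the lemma.\qed

\head{Remark.} The zero row sums were used only to obtain a positive point of $\sol$ by adding a multiple of $\vec1$. In the polynomial case one can add a multiple of $\pi$ instead, so that case holds for arbitrary integer matrices. In the exponential case tightness needs some assumption, as the single constraint $\vec1\cdot\vec x<0$ shows.

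\section{Appendix: Proof of Theorem~\ref{thm:condorcet}}\label{app:condorcet}

For each sequence $p=(a_1,\ldots,a_k)$ of $k\ge3$ distinct alternatives, let
\[
\sol^p=\{\vec x: w_{\vec x}(a_{i+1},a_i)<0\text{ for all }i\le k\}.
\]
This is a system as in Definition~\ref{dfn:cons}, with $\rho=0$. A histogram has a Condorcet cycle exactly when it lies in some $\sol^p$, and a distribution has a weak Condorcet cycle exactly when it lies in some $\rsol^p$. Each $\sol^p$ is nonempty: the $k$ cyclic shifts of $a_1\succ\cdots\succ a_k$, with all other alternatives at the bottom, give each $a_i$ a margin of $k-2>0$ over $a_{i+1}$.

If no $\rsol^p$ meets $\conv(\Pi)$, then summing the exponential upper bound of Lemma~\ref{lem:main} over the finitely many $p$ gives $\Pr_{P\sim\vec\pi}(\ncc(P)=0)=\exp(-\Omega(n))$, uniformly in $\vec\pi$. If some $\rsol^p$ meets $\conv(\Pi)$, then the tightness part provides infinitely many $n$, each with a $\vec\pi\in\Pi^n$, for which $\Pr_{P\sim\vec\pi}(\ncc(P)=0)\ge\Pr(\X\in\sol^p)=\Omega(1)$.\qed

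\section{Appendix: Proof of Theorem~\ref{thm:anr}}\label{app:anr}

For a histogram $\vec x$, let $\perm(\vec x)=\{\sigma\in\sgroup:\sigma\vec x=\vec x\}$. Let $\calT$ be the set of histograms for which $\perm(\vec x)$ covers $\ma$. Since $\perm(\sigma\vec x)=\sigma\,\perm(\vec x)\,\sigma^{-1}$, the set $\calT$ is a union of $\sgroup$-orbits.

\head{Step 1. Every rule violates an axiom on $\calT$.} Suppose $\sano(r,P)=\sneu(r,P)=1$. For every $\sigma\in\perm(\hist(P))$, neutrality and anonymity at $P$ give $\sigma(r(P))=r(\sigma P)=r(P)$. So this group fixes $r(P)$, and $\hist(P)\notin\calT$.

\head{Step 2. Two rules with no other violations.} From each orbit outside $\calT$, choose a histogram $\vec x$ and an alternative $a$ fixed by $\perm(\vec x)$. Declare $\sigma(a)$ the winner of every profile with histogram $\sigma\vec x$. This is well defined: if $\sigma\vec x=\tau\vec x$, then $\tau^{-1}\sigma$ fixes $a$, so $\sigma(a)=\tau(a)$. The winner depends only on the histogram and commutes with renaming the alternatives, so both axioms hold at all these profiles.

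When the histogram is in $\calT$, let $\rano$ choose alternative $1$, and let $\rneu$ choose the first agent's favorite. Then $\rano$ is anonymous and, since $\calT$ is a union of orbits, $\rneu$ is neutral.

By Steps 1 and 2, the probability of a violation is at least $\Pr(\X\in\calT)$ for every rule, with equality for $\rano$ and $\rneu$.

\head{Step 3. The probability of $\calT$.} For $U\in\calU_m$, let
\[
\sol^U=\{\vec x: x_R-x_{\sigma R}=0\text{ for all }R\in\ml(\ma)\text{ and }\sigma\in U\}.
\]
A group that contains a covering group is itself covering. Hence a histogram belongs to $\calT$ exactly when it belongs to some $\sol^U$. There are no inequalities, so $\rsol^U=\sol^U\neq\emptyset$, and this space meets $\conv(\Pi)$ exactly when $U\in\calU_m^\Pi$.

Only the identity fixes a ranking, so $U$ divides $\ml(\ma)$ into $m!/|U|$ orbits. The space $\sol^U$ consists of the vectors that are constant on each orbit. Its equations therefore have rank $(1-1/|U|)\,m!$, whose minimum over $\calU_m^\Pi$ is $l_\Pi$.

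By Lemma~\ref{lem:main}, $\Pr(\X\in\sol^U)$ is $O(n^{-l_\Pi/2})$ for $U\in\calU_m^\Pi$ and $\exp(-\Omega(n))$ for all other $U\in\calU_m$. Summing over the finitely many groups proves the smoothed possibility. For the smoothed impossibility, take a group $U\in\calU_m^\Pi$ of order $l_{\min}$ if $\calU_m^\Pi\ne\emptyset$, and take $U=\sgroup$ otherwise. Since $\Pr(\X\in\calT)\ge\Pr(\X\in\sol^U)$, the tightness part of Lemma~\ref{lem:main} gives the stated lower bound for infinitely many $n$.\qed

\end{document}
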